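\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The second moment over a shorter range]{The second moment of $GL(3)\times GL(2)$ $L$-functions, integrated over a shorter range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a fixed Hecke-Maass cusp form on $SL(3,\Z)$. We prove the Lindel\"of hypothesis in mean square for $L(u_j\times\phi,\frac12+it)$, where $u_j$ runs over the Hecke-Maass cusp forms on $SL(2,\Z)$ with spectral parameter of size $T$, and $|t|\le T^{7/8}$. A theorem of Young requires a $t$-range of length essentially $T$. Our family is smaller than the fourth root of its conductor by a factor $T^{1/8}$.
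\end{abstract}
\maketitle

\section{Introduction}
Fix a Hecke-Maass cusp form $\phi$ on $SL(3,\Z)$, and let $u_j$ run over the Hecke-Maass cusp forms on $SL(2,\Z)$, with spectral parameters $t_j$. Our subject is the mean square of $L(u_j\times\phi,\frac12+it)$ over $t_j\asymp T$ and $|t|\le U$, where $U\le T/2$. This family has size $T^2U$, while $|L|^2$ has conductor $\asymp T^{12}$ however small $U$ is. Young \cite{Y1} proved that
\begin{equation}\label{young}
\int_{-T^{1-\eps}}^{T^{1-\eps}}\sum_{\substack{T<t_j\le 2T\\ u_j\text{ even}}}|L(u_j\times\phi,\tfrac12+it)|^2\,dt\ll T^{3+\eps}.
\end{equation}
Here the size of the family is the fourth root of the conductor, so \eqref{young} just recovers the convexity bound. Young pointed out that a Lindel\"of-consistent bound for any significantly smaller family would imply subconvexity, and would call for a new source of cancellation.

Subconvexity itself is known by other methods. For self-dual $\phi$ it comes from the first moment \cite{Li,LNQ}. For general $\phi$ it comes from Munshi's delta method \cite{Mu}, which gives $L(u_j\times\phi,\frac12)\ll t_j^{27/20+\eps}$ in the work of Huang \cite{Hu} and $t_j^{9/7+\eps}$ in that of Han \cite{Ha}. Sharp second moment bounds are known at the special points $\frac12+it_j$, where the conductor drops \cite{Y2,Qi}, and in the level aspect \cite{KMP}. We know of no published sharp bound for the family in \eqref{young} with a shorter range of $t$.

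\begin{theorem}\label{main}
For $T^{7/8}\le U\le T/2$ we have
\[
\int_{-U}^{U}\sum_{T<t_j\le 2T}|L(u_j\times\phi,\tfrac12+it)|^2\,dt\ll_{\phi,\eps} T^{2+\eps}U.
\]
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item The sum includes both even and odd forms. We do not assume that $\phi$ is self-dual or tempered.
\item With harmonic weights and $U\ge T^{7/8+\eps}$, the bound improves to $T^2U\log T$, the conjectured order of magnitude. See Theorem \ref{general}.
\item Theorem \ref{general} also allows the spectral sum to be shortened. For instance, the Lindel\"of hypothesis holds in mean square over $T<t_j\le T+T^{20/21}$, $|t|\le T^{20/21}$.
\item As Young anticipated, the theorem implies a subconvex bound, with exponent $23/16$. This is weaker than the individual bounds quoted above. What is new is the sharp mean value.
\item One expects Theorem \ref{main} to hold for all $U\ge1$. We fall well short of this. The exponent $7/8$ comes from Weil's bound for Kloosterman sums. Square-root cancellation in the sum over the moduli would formally give $4/5$, but we have not been able to obtain it.
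\end{itemize}

The proof uses neither the Kuznetsov formula nor Voronoi summation. Bessel's inequality bounds the moment by the mean square over $GL(2)$ of a suitable vector $\Phi$ in the representation generated by $\phi$. The same bound holds for a large set of translates of $\Phi$. Averaging over these, we are led to count the vectors $v$ in a lattice $\Lambda\subset\R^3$ and $w$ in its dual such that
\[
v_0w_2+v_1w_1+v_2w_0=1,\qquad |v_0w_1+v_1w_0|\le U/T,
\]
with $|v_0|,|w_0|\asymp1$, $|v_1|\le R=(U^2/T)^{1/3}$ and $|v_2|\le U$. The lattice is distributed according to $|\Phi|^2$, and all we use about this measure is an upper bound version of Siegel's mean value formula. Discarding the condition on $v_0w_1+v_1w_0$ would give back $T^3$. Instead we detect the equation by a delta symbol with moduli up to $R$, and apply Poisson summation in $v$ and $w$. With this choice of moduli the dual variables can be counted sharply, and Weil's bound then saves $R^{1/2}$. We need to save $T/U$, and the two savings agree at $U=T^{7/8}$.

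Several ideas are borrowed. Averaging a Hermitian form over the group, and computing periods in the induced model, follow Bernstein and Reznikov \cite{BR}. The link between this moment and restriction norms appears in the work of Li and Young \cite{LY}. Our set of translates is stretched along the centralizer of a regular nilpotent element. The importance of that subgroup was discovered by Nelson and Venkatesh \cite{NV}, who combined it with Ratner's theorem to evaluate long averages on compact quotients. Our lattice point count takes the place of Ratner's theorem, and uses Kloosterman's method in the form developed in \cite{DFI,HB}.

\section{Notation}
We follow \cite{Go} for Maass forms. Let $A(m,n)$ be the Fourier coefficients of $\phi$, with $A(1,1)=1$. Rankin-Selberg theory gives
\begin{equation}\label{RS}
\sum_{m^2n\le x}|A(m,n)|^2\ll x\qquad(x>0).
\end{equation}
Let $u_j$ have norm $1$, Hecke eigenvalues $\lambda_j(n)$ and first Fourier coefficient $\rho_j(1)$. Put $\alpha_j=|\rho_j(1)|^2/\cosh(\pi t_j)$, so that $\alpha_j\gg t_j^{-\eps}$ by \cite{Iw}. We have
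\[
L(u_j\times\phi,s)=\sum_{m,n\ge1}A(m,n)\lambda_j(n)(m^2n)^{-s}.
\]
Implied constants may depend on $\phi$ and $\eps$, and $e(x)=e^{2\pi ix}$.

Let $H=GL_2(\R)$, embedded in $GL_3(\R)$ by $h\mapsto\diag(h,1)$, and let $N_k$ be the upper unipotent subgroup of $GL_k(\R)$. For a $k$-tuple $\nu$ of characters of $\R^\times$, let $I_\nu$ be the space of smooth functions on $GL_k(\R)$ such that
\[
f(bg)=f(g)\prod_i\nu_i(b_{ii})|b_{ii}|^{i-(k+1)/2}
\]
for lower triangular $b$. We identify a complex number $z$ with the character $|\cdot|^z$. The Whittaker function $W_f$ is normalized by Jacquet's integral over $N_k$, using opposite additive characters for $k=3$ and $k=2$.

The archimedean representation of $\phi$ is $I_\nu$ with $\nu_1+\nu_2+\nu_3=0$. By unitarity and \cite{JS}, we may order the $\nu_i$ so that their real parts are $(-\vartheta,\vartheta,0)$ with $0\le\vartheta<\frac12$, and $\operatorname{Im}\nu_1=\operatorname{Im}\nu_2$ if $\vartheta>0$. Each $f\in I_\nu$ gives a cusp form
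\[
\Phi_f(g)=\sum_{\gamma\in N_2(\Z)\backslash GL_2(\Z)}\sum_{m,n\ge1}\frac{A(m,n)}{mn}W_f(\diag(mn,m,1)\gamma g).
\]
We view it as a function of the lattice $\Z^3g$, invariant under scaling. Write
\[
n(x)=\begin{pmatrix}1&x_1&x_4\\&1&x_2\\&&1\end{pmatrix},\qquad x_4=x_3+x_1x_2 .
\]
The invariant inner product on $I_\nu$ is unique up to a scalar, so for $f$ compactly supported on $N_3$,
\begin{equation}\label{norm}
\|\Phi_f\|^2\asymp\int_{N_2\backslash H}|W_f(h)|^2dh\asymp\int_{\R^3}\Big|\int_\R f(n(x))e^{-i\xi x_1}dx_1\Big|^2\frac{d\xi\,dx_2\,dx_3}{|\xi|^{2\vartheta}}.
\end{equation}
The first relation holds for all $f$. The last expression is the usual norm on the representation unitarily induced from the $GL_2$ principal or complementary series $I_{(\nu_1,\nu_2)}$.

The archimedean representation of $u_j$ is $I_{\nu'}$ with $\nu'=(\sgn^\epsilon|\cdot|^{it_j},\sgn^\epsilon|\cdot|^{-it_j})$, where $\epsilon$ is the parity. For $f'\in I_{\nu'}$ put
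\[
u_{f'}(h)=\sum_{n\ne0}\lambda_j(|n|)|n|^{-1/2}W_{f'}(\diag(n,1)h),\qquad\|f'\|^2=\int_{N_2}|f'|^2.
\]
Then $\|u_{f'}\|^2\asymp\alpha_j^{-1}\|f'\|^2$, where the norm on the left is taken over $SL_2(\Z)\backslash SL_2(\R)$.

Row vectors are written $v=(v_2,v_1,v_0)$ and column vectors $w={}^t(w_0,w_1,w_2)$. We put $e_3=(0,0,1)$ and
\[
B_0=v_0w_0,\qquad B_1=v_0w_1+v_1w_0,\qquad B_2=\langle v,w\rangle=v_0w_2+v_1w_1+v_2w_0 .
\]
Thus $B_2$ is the ordinary matrix product. If a vector $v$ is regarded as the element $v_0+v_1X+v_2X^2$ of the ring $\R[X]/(X^3)$, then the $B_i$ are the coefficients of the ring product of $v$ and $w$. The dual $\Lambda^*$ of a lattice $\Lambda$ is taken with respect to $\langle\,,\rangle$.

\section{Basic tools}
\subsection{Rankin-Selberg integrals}
The usual unfolding and analytic continuation give, with suitably normalized measures,
\begin{equation}\label{period}
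\int_{GL_2(\Z)\backslash H}\Phi_f(h)u_{f'}(h)|\det h|^{it}dh=L(u_j\times\phi,\tfrac12+it)\,\mathcal Z(t,f,f').
\end{equation}
Here $\mathcal Z(t,f,f')$ is the value at $s=\frac12+it$ of $\int_{N_2\backslash H}W_fW_{f'}|\det h|^{s-1/2}dh$.

The group $H$ has one open orbit on the product of the flag varieties of $GL_3$ and $GL_2$, and acts simply transitively on it. We need the following case of \cite[Lemma 1.1, Proposition 1.4 and Theorem 1.6(b)]{LLSS}.

\begin{lemma}[Li, Liu, Su, Sun]\label{llss}
There is a fixed representative $(z_3,z_2)$ of the open orbit such that, for $\nu,\nu'$ as above and $t\in\R$, the integral
\[
\mathcal I(t,f,f')=\int_Hf(z_3h)f'(z_2h)|\det h|^{it}dh
\]
converges absolutely and equals
$\pm\gamma(s,\nu_1\nu_1')\gamma(s,\nu_1\nu_2')\gamma(s,\nu_2\nu_1')\mathcal Z(t,f,f')$.
Here $s=\frac12+it$ and $\gamma$ is Tate's gamma factor.
\end{lemma}
By Stirling's formula it follows that
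\begin{equation}\label{stirling}
|\mathcal Z(t,f,f')|\asymp T^{-\vartheta}|\mathcal I(t,f,f')|\qquad(|t|\le T/2,\ T<t_j\le2T).
\end{equation}

\subsection{Lattice points}
Let $\E$ denote integration against a measure on the lattices of covolume $1/\ell$. We call $\E$ \emph{regular} if
\begin{equation}\label{siegel}
\E\sum_{0\ne v\in\Lambda}F(v)\ll\ell\int_{\R^3}F,\qquad \E\sum_{0\ne w\in\Lambda^*}F(w)\ll\ell^{-1}\int_{\R^3}F
\end{equation}
for every measurable $F\ge0$ that is nonincreasing along rays from the origin. Later implied constants depend on those in \eqref{siegel}. Regularity is preserved by duality and by linear changes of variables, with the obvious change in $\ell$.

\begin{lemma}\label{regular}
Suppose $\|\Phi_f\|\ll1$. Let $\E_\ell$ be the measure $|\Phi_f(g)|^2dg$ on $SL_3(\Z)\backslash SL_3(\R)$, with each lattice rescaled to have covolume $1/\ell$. Then $\E_\ell$ is regular, uniformly in $f$ and $\ell$.
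\end{lemma}
\begin{proof}
We may take $\ell=1$, and $F$ the indicator function of a symmetric star-shaped set $S$. Since $\sum d^{-3}<\infty$, it suffices to sum over primitive $v$. Write $g=|\det h|^{-1/3}uhk$, where $u$ is in the unipotent radical of the stabilizer of $e_3$, $h\in H$ and $k\in SO(3)$. The Haar measure is $|\det h|^{-1}du\,dh\,dk$. If $e_3g\in S$ then $|\det h|\ge\varrho(k)^{-3}$, where $\varrho(k)$ is the radius of $S$ in the direction $e_3k$.

Unfold the sum over $v$, apply Parseval's identity to the Whittaker expansion, and replace $\diag(mn,m)h$ by $h$. This bounds the first expression in \eqref{siegel} by a constant times
\[
\int_{SO(3)}\int_{N_2\backslash H}\frac{|W_f(hk)|^2}{|\det h|}\sum_{m^2n\le\varrho(k)^3|\det h|}|A(m,n)|^2\,dh\,dk.
\]
By \eqref{RS}, and \eqref{norm} applied to the translate of $f$ by $k$, this is $\ll\int\varrho(k)^3dk\ll\vol S$. For $\Lambda^*$, apply the same argument to $\Phi_f({}^tg^{-1})$, which belongs to the representation generated by the dual form.
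\end{proof}

\begin{lemma}\label{pairs}
Let $\E$ be regular, $0<\gamma\le1$, and $V=X_0X_1X_2$ with $X_i>0$. Let $\mathcal P(\Lambda)$ be the number of pairs of nonzero vectors $v',v''\in\Lambda$ with
\[
|v_i'|,|v_i''|\le X_i\quad(i=0,1,2),\qquad|v_2'v_0''-v_0'v_2''|\le2\gamma X_0X_2 .
\]
Then $\E\,\mathcal P\ll\ell V+\ell^2V^2\gamma\log(2/\gamma)$.
\end{lemma}
For $\gamma=1$ the last condition on $v',v''$ is automatic.
\begin{proof}
After a diagonal change of variables we may assume $X_i=1$, so $V=1$. Parallel pairs are multiples of a primitive vector $v$. Their number is $\ll\sum_{0<|v|\le2}|v|^{-2}$, which has mean $O(\ell)$.

Otherwise the cross product $v'\times v''$ is a nonzero integer multiple of a primitive vector $n$ of the lattice $\ell^{-1}\Lambda^*$. We have $|n|\le3$, and the middle coordinate satisfies $|n_1|\le2\gamma$. The planar lattice $\Lambda\cap n^\perp$ has covolume $|n|$ and contains two independent vectors of bounded length. It therefore has $O(1/|n|)$ points in the cube. By \eqref{siegel}, such pairs contribute
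\[
\ll\E\sum_n|n|^{-2}\ll\ell^2\int_{|n|\le3,\ |n_1|\le2\gamma}|n|^{-2}dn\ll\ell^2\gamma\log(2/\gamma).\qedhere
\]
\end{proof}

\begin{lemma}\label{transfer}
Let $\Lambda$ have covolume $1/\ell$, let $\CC$ be a symmetric convex body, and put $\|w\|_\CC=\max_{v\in\CC}|\langle v,w\rangle|$. Then
\[
\sum_{w\in\Lambda^*}(1+\|w\|_\CC)^{-4}\ll\frac{\#(\Lambda\cap\CC)}{\ell\vol\CC}.
\]
\end{lemma}
\begin{proof}
Let $\lambda_i$ be the successive minima of $\CC$ with respect to $\Lambda$. Then $\#(\Lambda\cap\CC)\asymp\prod(1+\lambda_i^{-1})$, and $\prod\lambda_i\asymp(\ell\vol\CC)^{-1}$ by Minkowski's theorem. By Mahler's theorem the minima of the polar body with respect to $\Lambda^*$ are $\asymp\lambda_i^{-1}$, in reverse order (see \cite[Chapter VIII]{Ca}). So for $Y\ge1$ there are $O(Y^3\prod(1+\lambda_i))$ vectors with $\|w\|_\CC\le Y$. Now sum over dyadic $Y$.
\end{proof}

\subsection{The delta symbol}
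The following is a variant of the identity of Duke, Friedlander and Iwaniec \cite{DFI}.
\begin{lemma}\label{delta}
There is a Schwartz function $\Xi$ on $\R^2$ such that, for all large $R$ and all $n\in\Z$,
\[
\mathbf 1_{n=0}=c_R\sum_{q\ge1}\sum_{\substack{a\bmod q\\(a,q)=1}}e\Big(\frac{an}q\Big)\int_\R\Xi\Big(\frac qR,qR\theta\Big)e(n\theta)\,d\theta,\qquad c_R\asymp1 .
\]
\end{lemma}
\begin{proof}
Let $\psi(y)=2(2\pi y^2-1)e^{-\pi y^2}$ and $\Xi(x)=\sum_{d\ge1}\psi(d|x|)$. Since $\psi(0)=-2$ and $\int_\R\psi=0$, Poisson summation gives $\Xi(x)=1+|x|^{-1}\sum_{d\ge1}\widehat\psi(d/|x|)$. Hence $\Xi$ is a Schwartz function.

The radial function $\psi(|x|)$ on $\R^2$ is the negative of its Fourier transform, and the dual of a unimodular planar lattice is a rotation of that lattice. So $\psi(|x|)$ sums to zero over any such lattice. Equivalently, the sum of $\Xi$ over its primitive vectors modulo sign is $1$. Taking the lattice of points $(q/R,R(q\theta-a))$ gives
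\[
\sum_{q\ge1}\ \sum_{a\in\Z,\ (a,q)=1}\Xi\big(q/R,\,qR(\theta-a/q)\big)=1-\Xi(0,R).
\]
Multiply by $e(n\theta)$ and integrate over $0\le\theta\le1$.
\end{proof}

\section{Initial cleaning}
Define
\[
\M(T,U,\Delta)=\int_{-U}^U\sum_{T<t_j\le T+\Delta}\alpha_j|L(u_j\times\phi,\tfrac12+it)|^2dt .
\]
\begin{theorem}\label{general}
For $1\le U\le T/2$ and $U^2/T\le\Delta\le T$, we have
\[
\M(T,U,\Delta)\ll T\Delta U\log T+T^{13/3+\eps}\Delta^{-7/6}U^{-1/3}.
\]
\end{theorem}
The right side is $O(T^{1+\eps}\Delta U)$ when $\Delta^{13}U^8\ge T^{20}$. Taking $\Delta=T$ and using $\alpha_j\gg T^{-\eps}$ gives Theorem \ref{main}.

We may assume $T$ is large. Put
\begin{equation}\label{params}
\delta=\frac UT,\qquad\eta=\frac\Delta T,\qquad Z=\eta U,\qquad R=(\delta Z)^{1/3},\qquad\kappa=\frac Z{R^2}=\frac R\delta .
\end{equation}
The bound to be proved is then
\begin{equation}\label{goal}
\M\ll T^3\delta\eta\log T+T^{3+\eps}\eta^{-1}R^{-1/2}.
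\end{equation}
If $R\ll\eta^{-2}$, this follows from the case $U=T/2$, $\Delta=T$. We therefore assume that $R\eta^2$ exceeds a large constant. In particular
\begin{equation}\label{sizes}
\eta^{-1}\le R\le\kappa,\qquad R^2\le Z,\qquad TR^3\le U^2 .
\end{equation}

Let $\Omega$ be the set of pairs $(v,w)$ such that
\[
B_2=1,\quad|B_1|\le\delta,\quad-1-\eta\le B_0\le-1,\quad1\le v_0\le2,\quad|v_1|\le R,\quad|v_2|\le Z .
\]
Solving for $w$, we see that on $\Omega$
\begin{equation}\label{wsize}
\tfrac12\le-w_0\le2,\qquad w_1\ll R,\qquad w_2\ll Z .
\end{equation}
The map $g\mapsto(v,w)=(e_3g,\,g^{-1}\,{}^te_3)$ identifies $SL_2(\R)\backslash SL_3(\R)$ with the quadric $B_2=1$. The invariant measure is $|v_0|^{-3}dv\,dB_0\,dB_1$, so $\vol\Omega\asymp RZ\delta\eta$. Write
\[
\N(\Lambda)=\#\big(\Omega\cap(\Lambda\times\Lambda^*)\big).
\]

We need two results. The first is proved in Section \ref{secvector}, and the second in Sections \ref{secpoisson}--\ref{secfinal}.

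\begin{lemma}\label{vector}
There is an $f\in I_\nu$, with $\|\Phi_f\|\ll1$ and with each smooth seminorm of size $T^{O(1)}$, such that for every $g\in SL_3(\R)$ whose image lies in $\Omega$,
\[
\M(T,U,\Delta)\ll T\Delta U\int_{GL_2(\Z)\backslash H}|\Phi_f(hg)|^2dh .
\]
\end{lemma}

\begin{theorem}\label{count}
If $\E$ is regular then, uniformly in $\ell>0$,
\[
\E\,\N\ll RZ\delta\eta+T^\eps\eta^{-1}R^{1/2}Z .
\]
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{general}]
Write $h=\ell^{-1/2}h_1$ with $h_1\in SL_2(\Z)\backslash SL_2(\R)$, and average Lemma \ref{vector} over $\Omega$. The lattice $\Z^3hg$ has covolume $1/\ell$ and contains $v$, and its dual contains $w$. The group $SL_3(\Z)$ acts transitively on the integral points of $B_2=1$, with stabilizer $SL_2(\Z)$. Folding up the integral over $h_1$ and $\Omega$ therefore gives
\begin{equation}\label{fold}
\M\ll\frac{T\Delta U}{\vol\Omega}\int_0^\infty\E_\ell\,\N\,\frac{d\ell}\ell\ll\frac{T^3}{RZ}\int_0^\infty\E_\ell\,\N\,\frac{d\ell}\ell .
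\end{equation}

Rescale $\Z^3hg$ to be unimodular. It then contains $\ell^{1/3}v$, and its dual contains $\ell^{-1/3}w$. A dual vector of length $\lambda$ yields a lattice vector of length $O(\lambda^{1/2})$. Cusp forms decay rapidly, with a constant controlled by a fixed seminorm of $f$. Hence $|\Phi_f(hg)|^2\ll T^{O(1)}\min(\ell,\ell^{-1})^{1/3}$, and we may restrict \eqref{fold} to $|\log\ell|\ll\log T$ at a cost of $O(1)$. Lemma \ref{regular} and Theorem \ref{count} now give \eqref{goal}.
\end{proof}

\section{The test vector}\label{secvector}
In this section we prove Lemma \ref{vector}. Fix a smooth function $\chi\ge0$ supported on $[-1,1]$, with $\chi(0)>0$, and let $c>0$ be a small constant. Constants implied in terms $O(c\,\cdot)$ do not depend on $c$. Put $V=R/(\Delta U^2)$ and define $f\in I_\nu$, supported in the big cell, by
\[
f(n(x))=T^\vartheta V^{-1/2}e^{-iT(x_1+x_2)}\,\chi\Big(\frac{\Delta(x_1+x_2)}c\Big)\chi\Big(\frac{Ux_2}{cR}\Big)\chi\Big(\frac{Ux_3}c\Big).
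\]
Its seminorms are $T^{O(1)}$. Since $2\vartheta<1$ and $\Delta\le T$, we have
\[
\int_\R\Delta^{-2}(1+|\xi+T|/\Delta)^{-2}|\xi|^{-2\vartheta}d\xi\ll\Delta^{-1}T^{-2\vartheta}.
\]
So \eqref{norm} gives $\|\Phi_f\|\ll1$. By \eqref{sizes}, on the support of $f$ we have
\begin{equation}\label{xsize}
x_1+x_2=O\Big(\frac c\Delta\Big),\quad x_1,x_2=O\Big(\frac{cR}U\Big),\quad x_3,x_4=O\Big(\frac cU\Big),\quad x_1x_2=O\Big(\frac c{RT}\Big).
\end{equation}

Fix $g$ with image $(v,w)\in\Omega$, and let $gf$ be the right translate of $f$. Suppose $|t|\le U$ and $r=t_j\in(T,T+\Delta]$. We claim that there is a nonzero $f'\in I_{\nu'}$ with
\begin{equation}\label{local}
|\mathcal Z(t,gf,f')|^2\gg(T\Delta U)^{-1}\|f'\|^2 .
\end{equation}
This suffices. Indeed, put $\Phi_t(h_1)=\int_0^\infty\Phi_f(\ell^{-1/2}h_1g)\ell^{-it}d\ell/\ell$. The forms $u_{f'}$ for different $j$ are orthogonal, so \eqref{period}, \eqref{local} and Bessel's inequality give
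\[
\sum_{T<t_j\le T+\Delta}\alpha_j|L(u_j\times\phi,\tfrac12+it)|^2\ll T\Delta U\,\|\Phi_t\|^2 .
\]
Integrating over $t$ and using Plancherel's formula proves the lemma.

\subsection{The kernel}
For $g'\in GL_3(\R)$, let $p$ be the first row of $g'$ and $p^*$ the last column of $g'^{-1}$. Then $f(g')=F(p,p^*)|\det g'|^{\nu_2}$, where $F$ is even and homogeneous of degree $\nu_1-\nu_2-1$ in $p$ and of degree $\nu_2-\nu_3-1$ in $p^*$. Similarly
\[
f'(h)=F'(y)|\det h|^{1/2-ir}\sgn(\det h)^\epsilon,
\]
where $y$ is the first row of $h$ and $F'$ is even and homogeneous of degree $2ir-1$. We regard $y$ as a row vector in $\R^3$ with last entry zero. Define
\begin{multline*}
K=|\det(y,p,v)|^{\nu_2-\frac12+i(t-r)}\,|\langle p,w\rangle|^{-\nu_1-\frac12-i(t-r)}\\
\times|\langle y,p^*\rangle|^{-\nu_2-\frac12-i(t+r)}\,|\langle v,p^*\rangle|^{\nu_3-\frac12+i(t+r)} .
\end{multline*}
The product $FF'K$ has degree $-2$ in each of $p$, $p^*$ and $y$. It can therefore be integrated over the two flag varieties against $dx\,|\det(y,dy,v)|$.

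Suppose first that $v=e_3$ and $w={}^te_3$. Under $(p,p^*,y)\mapsto(ph,h^{-1}p^*,yh)$, the determinant in $K$ and the measure are each multiplied by $|\det h|$ in absolute value. The other three factors of $K$ are unchanged. Parametrizing the open orbit by $H$ thus produces the factor $|\det h|^{\nu_2+1/2+i(t-r)}$, which is the one that occurs in $\mathcal I$.

Now apply this to $gf$, substitute $(p,p^*)\mapsto(pg^{-1},gp^*)$, and rename $yg$ as $y$. We obtain
\begin{equation}\label{kernel}
\mathcal I(t,gf,f')=C\iint\pm f(n(x))F'(y)K\,dx\,|\det(y,dy,v)|,\qquad|C|\asymp1 .
\end{equation}
Here $(v,w)$ is the image of $g$, $p=(1,x_1,x_4)$, $p^*={}^t(-x_3,-x_2,1)$, and $y$ runs over the projective line $\langle y,w\rangle=0$. The sign is locally constant where none of the four factors of $K$ vanishes. Also $\|f'\|^2=\int|F'(y)|^2|\det(y,dy,v)|$.

\subsection{The phase}
Write $v=v_0(a_2,a_1,1)$, $w=w_0\,{}^t(1,b_1,b_2)$ and $\beta=B_0$. Then
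\begin{equation}\label{ab}
a_1,b_1\ll R,\qquad a_2,b_2\ll Z,\qquad a_1+b_1\ll\delta,\qquad a_2+a_1b_1+b_2=1/\beta .
\end{equation}
Parametrize the line by $y(\sigma)=(a_2-\beta^{-1}-\sigma b_1,\ a_1+\sigma,\ 1)$. Then $|\det(y,dy,v)|=d\sigma/|w_0|$. Direct calculation gives
\begin{align*}
\langle p,w\rangle&=w_0D_1,&\det(y,p,v)&=-\sigma v_0D_1(1+E_1),\\
\langle v,p^*\rangle&=v_0D_2,&\langle y,p^*\rangle&=D_2(1+E_2),
\end{align*}
where
\begin{align*}
D_1&=1+b_1x_1+b_2x_4,&D_1E_1&=\frac{x_1-a_1x_4}{\beta\sigma}-\frac{x_4}\beta,\\
D_2&=1-a_1x_2-a_2x_3,&D_2E_2&=-\sigma(x_2-b_1x_3)+\frac{x_3}\beta .
\end{align*}
We restrict $\sigma$ to
\[
|\sigma-\sigma_0|\le\delta/R,\qquad\sigma_0=\Big(\frac{r-t}{|\beta|(r+t)}\Big)^{1/2}\asymp1 .
\]
From \eqref{sizes}, \eqref{xsize} and \eqref{ab} we get
\[
D_i=1+O(c\eta),\qquad E_i=O(cR/U),\qquad D_1-D_2=O(cR^2/U).
\]
For the last estimate, write the difference as $b_1x_1+a_1x_2+(a_2+b_2)x_3+b_2x_1x_2$ and note that $a_2+b_2\ll R^2$. It follows that
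\[
K=k(\sigma)e^{i\Theta}(1+O(c)),\qquad\Theta=(t-r)\log(1+E_1)-(t+r)\log(1+E_2),
\]
where $k$ is smooth and independent of $x$, and $|k|\asymp1$.

We make three simplifications in $\Theta$: we linearize the logarithms, replace $D_2$ by $D_1$ in $E_2$, and replace $x_4$ by $x_3$ in the numerator of $E_1$. The errors are $O(cTR^2/U^2)$, $O(cTR^3/U^2)$ and $O(TR|x_1x_2|)$ respectively. All three are $O(c)$. Hence
\[
D_1\Theta=\xi_1(x_1-a_1x_3)+\xi_2(x_2-b_1x_3)-\frac{2tx_3}\beta+O(c),
\]
where $\xi_1=(r-t)/(|\beta|\sigma)$ and $\xi_2=(r+t)\sigma$. At $\sigma=\sigma_0$ both of these equal
\[
\xi=\big((r^2-t^2)/|\beta|\big)^{1/2}=T+O(\Delta).
\]
Here we used $U^2\le T\Delta$. Throughout our range of $\sigma$ we have $\xi_i=\xi+O(U/R)$, so each $\xi_i$ may be replaced by $\xi$ with an error $O(c)$. The terms $\xi(a_1+b_1)x_3$ and $tx_3$ are also $O(c)$. Finally $\xi/D_1=T+O(\Delta)$, and we conclude that
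\[
\Theta=T(x_1+x_2)+O(c).
\]

This cancels the oscillation of $f$. Choose $F'(y(\sigma))=\overline{k(\sigma)}\chi(R(\sigma-\sigma_0)/\delta)$, so that $\|f'\|^2\asymp\delta/R$, and fix $c$ sufficiently small. Then \eqref{kernel} gives $|\mathcal I|\gg T^\vartheta V^{1/2}\delta/R$. By \eqref{stirling},
\[
|\mathcal Z|^2/\|f'\|^2\gg V\delta/R=(T\Delta U)^{-1},
\]
which is \eqref{local}. \qed

\section{Poisson summation}\label{secpoisson}
We turn to Theorem \ref{count}. Let $\omega(v)=\omega_0(v_0,v_1/R,v_2/Z)$, where $\omega_0\ge0$ is fixed, smooth and compactly supported in $v_0>0$. By \eqref{wsize} we can arrange that $\omega(v)\ge1$ and $\omega(-w)\ge1$ on $\Omega$. Let $\varphi\ge0$ be a Schwartz function with $\varphi\ge1$ on $[-1,1]$ and with $\widehat\varphi$ compactly supported. Then
\begin{equation}\label{major}
\N(\Lambda)\le\sum_{v\in\Lambda}\sum_{w\in\Lambda^*}\omega(v)\,\varphi\Big(\frac{B_1}\delta\Big)\varphi\Big(\frac{B_0+1}\eta\Big)\mathbf 1_{B_2=1}.
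\end{equation}
The forms $B_i$ are invariant under $(v,w)\mapsto(-w,-v)$, so \eqref{major} remains true if $\Lambda$ and $\Lambda^*$ are interchanged on the right side. We may therefore assume from now on that
\[
\ell\le1 .
\]

Define the bilinear form
\[
[y,v]=y_2v_0-y_1v_1-y_0v_2 .
\]
Given $q\ge1$ and $v'\in\Lambda$, put $y=v'/q$, and let $\theta$ be the quotient $y/v$ in $\R[X]/(X^3)$. Explicitly,
\begin{equation}\label{theta}
\theta_0=\frac{y_0}{v_0},\qquad\theta_1=\frac{y_1}{v_0}-\frac{y_0v_1}{v_0^2},\qquad\theta_2=\frac{[y,v]}{v_0^2}+\frac{y_0v_1^2}{v_0^3}.
\end{equation}
Set
\[
\A_{q,v'}(v)=\frac{\omega(v)}{v_0^3}\,\Xi\Big(\frac qR,qR\theta_0\Big)\widehat\varphi(\delta\theta_1)\widehat\varphi(\eta\theta_2)e(\theta_2-\theta_0),
\]
and write $\widehat\A(z)=\int\A(v)e(-\langle v,z\rangle)dv$.

\begin{lemma}\label{poisson}
The right side of \eqref{major} equals
\begin{equation}\label{dual}
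c_R\,\delta\eta\sum_{q\ge1}q^{-3}\sum_{v'\in\Lambda}\sum_{w'\in\Lambda^*}S(1,\langle v',w'\rangle;q)\,\widehat\A_{q,v'}(w'/q).
\end{equation}
The terms with $v'=0$ contribute $O(RZ\delta\eta)$ in the mean.
\end{lemma}
\begin{proof}
Apply Lemma \ref{delta} with $n=B_2-1$. For each $q$ the resulting weight is a Schwartz function of $(v,w)$, and the sum over $q$ converges rapidly. Apply Poisson summation to each class modulo $q\Lambda\times q\Lambda^*$, which is a lattice of covolume $q^6$. The complete sum is
\[
\sum_{\substack{a\bmod q\\(a,q)=1}}\ \sum_{v,w\bmod q}e\Big(\frac{a(\langle v,w\rangle-1)+\langle v,w'\rangle+\langle v',w\rangle}q\Big)=q^3S(1,\langle v',w'\rangle;q),
\]
because the sum over $w$ forces $av\equiv-v'$.

In the Fourier integral, change variables from $w$ to $(B_0,B_1,B_2)$. We have $dw=v_0^{-3}dB_0\,dB_1\,dB_2$ and $\langle y,w\rangle=\theta_0B_2+\theta_1B_1+\theta_2B_0$. The three integrals separate, and their product with $\omega(v)v_0^{-3}$ is $\delta\eta\A_{q,v'}(v)$. This proves \eqref{dual}.

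When $v'=0$ the Kloosterman sum is $\mu(q)$. Reversing Poisson summation in $w'$ shows that these terms equal
\[
c_R\,\delta\eta\,\ell^{-1}\sum_q\mu(q)\sum_{v\in\Lambda}\A_{q,0}(qv).
\]
Since $\A_{q,0}\ll\omega$ and $\omega(0)=0$, the mean of the absolute value of the inner sum is $O(\ell RZq^{-3})$ by \eqref{siegel}.
\end{proof}

\section{Behavior of $\widehat\A$}\label{secA}
We divide the terms of \eqref{dual} with $v'\ne0$ according to the power of two $P\ge1$ for which
\[
P/2<1+q/R+R|v_0'|\le P .
\]
The notation $X\lesssim Y$ will mean $X\ll P^{C}Y$ for an absolute constant $C$. Put $m=R/q$, so that $m\ge1/P$ and $|y_0|\le Pm/R^2$. Define
\[
\B=\{\xi:|\xi_0|\le1/R,\ |\xi_1|\le1,\ |\xi_2|\le Z/R\},\qquad\CC(v')=\{\xi\in\B:|[v',\xi]|\le1\},
\]
and
\[
M=\max_{\xi\in\B}|[v',\xi]|=|v_2'|/R+|v_1'|+|v_0'|Z/R .
\]
Note that $\vol\B=8\kappa$.

\begin{lemma}\label{fourier}
The function $\A=\A_{q,v'}$ vanishes identically unless
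\begin{equation}\label{vbox}
|v_0'|\lesssim1/R,\qquad|v_1'|\lesssim q/\delta,\qquad|v_2'|\lesssim Z/R .
\end{equation}
Moreover, for every fixed $J$,
\[
\sum_{w'\in\Lambda^*}|\widehat\A(w'/q)|\ll_JP^{-J}\,\frac{R^3}{\eta^2\ell}\cdot\frac{1+M}{1+mM}\cdot\#(\Lambda\cap\CC(v')).
\]
\end{lemma}
\begin{proof}
On the support of $\A$ we have $\theta_0\lesssim1/(qR)$, $\theta_1\ll1/\delta$ and $\theta_2\ll1/\eta$. Since $y=\theta v$ in $\R[X]/(X^3)$, this gives
\[
y_1\lesssim\frac1\delta,\qquad y_2\lesssim\frac Z{qR}+\frac R\delta+\frac1\eta .
\]
Multiply by $q\le PR$ and use $1/\eta\le R/\delta=Z/R^2$. This proves \eqref{vbox}.

Next we show that
\begin{equation}\label{suppvol}
\vol(\supp\A)\ll\frac{RZ}{\eta(1+mM)} .
\end{equation}
The variables $(v_0,v_1/R,v_2/Z)$ lie in a fixed box, and on the support
\begin{equation}\label{slab}
[y,v]+y_0v_1^2/v_0\ll1/\eta .
\end{equation}
In these variables the coefficients of the linear form $[y,v]$ have absolute values summing to $mM$. The gradient of the second term is $O(R^2|y_0|)=O(mM/\kappa)$. Since $\kappa$ is large, one partial derivative of the left side of \eqref{slab} has size $\asymp mM$ throughout the box. Together with the trivial bound $RZ$, this gives \eqref{suppvol}.

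Let $\CC'=\{\xi\in\CC(v'):|\xi_0|\le\eta/R\}$. A central slab of relative width $\lambda\le1$ contains a proportion $\gg\lambda$ of a symmetric convex body. Applying this twice gives
\begin{equation}\label{Cvol}
\vol\CC'\gg\eta\kappa/(1+M).
\end{equation}
If $\xi\in q\CC'$, then
\[
|\xi_0|\le\eta/m,\qquad|\xi_1|\le R/m,\qquad|\xi_2|\le Z/m,\qquad|[y,\xi]|\le1 .
\]
We claim that on $\supp\A$, the derivatives $\partial_\xi^k$ of order $1\le k\le4$ of each of
\[
v_0,\quad v_1/R,\quad v_2/Z,\quad qR\theta_0,\quad\theta_0,\quad\delta\theta_1,\quad\theta_2
\]
are $\lesssim1$. For all but $\theta_2$ this follows at once from \eqref{theta} and the bounds on $y_0$ and $y_1$. For $\theta_2$, note that \eqref{slab} gives $[y,v]\lesssim\eta^{-1}+m$. Hence
\[
\partial_\xi^k\theta_2\ll|[y,v]|\,|\xi_0|^k+|[y,\xi]|\,|\xi_0|^{k-1}+|y_0|R^2m^{-k}\lesssim1 .
\]

The function $\Xi$ and its derivatives are $O_J(P^{-J})$ at the point $(q/R,Rv_0'/v_0)$. So $\A$ and $\partial_\xi^4\A$ are $O_J(P^{-J})$ for every $J$. Integrating by parts four times in the best direction $\xi\in q\CC'$, we find
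\[
\widehat\A(w'/q)\ll_JP^{-J}\vol(\supp\A)\,(1+\|w'\|_{\CC'})^{-4}.
\]
Now apply Lemma \ref{transfer}, \eqref{suppvol} and \eqref{Cvol}, and use $RZ/\kappa=R^3$.
\end{proof}

\section{Final step: counting pairs of vectors}\label{secfinal}
We use Weil's bound $S(1,k;q)\ll q^{1/2+\eps}$. The ratio $(1+M)/(1+mM)$ is at most $2q/R$ if $M\ge1$, and at most $2$ if $M<1$. By Lemma \ref{fourier}, the terms of \eqref{dual} with $v'\ne0$ and a given $P$ therefore contribute
\begin{equation}\label{last}
\ll_JP^{-J}\,\frac{\delta R^3}{\eta\ell}\sum_{q\le PR}q^{-5/2+\eps}\Big(\frac qR\,\Sigma_q+\Sigma_0\Big).
\end{equation}
Here $\Sigma_q$ is the number of pairs $v',v''\in\Lambda$ such that $v'\ne0$ satisfies \eqref{vbox} and $v''\in\CC(v')$, and
\[
\Sigma_0=\#\{0\ne v'\in\Lambda:M<1\}\cdot\#(\Lambda\cap\B).
\]

\begin{lemma}\label{sigma}
For $\ell\le1$ we have $\E\,\Sigma_q\lesssim\ell\kappa(q/\delta)\log T$ and $\E\,\Sigma_0\ll\ell\kappa^{1/2}$.
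\end{lemma}
\begin{proof}
The box \eqref{vbox} has volume $\lesssim\kappa q/\delta$. So by \eqref{siegel} the pairs with $v''=0$ contribute an acceptable amount to $\Sigma_q$.

Now fix $v''\ne0$, and cut the range of $v_1'$ into $\lesssim q/\delta$ intervals of length $1$. Let $d$ be the difference of two admissible vectors $v'$ from the same interval. Then $d$ lies in a dilate of $\B$ by a factor $\lesssim1$, and
\[
|d_2v_0''-d_0v_2''|\le|[d,v'']|+|d_1v_1''|\le3 .
\]
The number of pairs with $v''\ne0$ is thus $\lesssim q/\delta$ times the number of such pairs $(d,v'')$. Those with $d=0$ have mean number $O(\ell\kappa)$ by \eqref{siegel}. To the others we apply Lemma \ref{pairs}, with the dilate of $\B$ as the box and $2\gamma X_0X_2=3$. Their mean number is $\lesssim\ell\kappa+\ell^2\kappa\log T$. This proves the first bound.

Write $\Sigma_0=Y_0(1+Y_1)$, where $Y_0$ counts the nonzero lattice points with $M<1$ and $Y_1$ counts those in $\B$. The former lie in a box of volume $8/\kappa$. Lemma \ref{pairs} with $\gamma=1$ gives
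\[
\E\,Y_0\le\E\,Y_0^2\ll\ell/\kappa,\qquad\E\,Y_1^2\ll\ell\kappa^2 .
\]
The second bound follows from Cauchy's inequality.
\end{proof}

By Lemma \ref{sigma} and $R^2\kappa=Z$, the mean of \eqref{last} is
\[
\lesssim P^{-J}\Big(\frac{Z\log T}\eta\sum_{q\le PR}q^{-1/2+\eps}+\frac{\delta R^3\kappa^{1/2}}\eta\Big)\lesssim P^{-J}\,T^\eps\,\frac{R^{1/2}Z}\eta .
\]
In the last step we used $\delta R^3\kappa^{1/2}=\delta^{3/2}R^{1/2}Z$. Take $J$ large, sum over $P$, and add the terms with $v'=0$ from Lemma \ref{poisson}. This proves Theorem \ref{count}, and with it Theorems \ref{general} and \ref{main}. \qed

\begin{thebibliography}{LLSS}
\bibitem[BR]{BR} J. Bernstein and A. Reznikov, \emph{Subconvexity bounds for triple $L$-functions and representation theory}, Ann. of Math. 172 (2010).
\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.
\bibitem[DFI]{DFI} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bounds for automorphic $L$-functions}, Invent. Math. 112 (1993).
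\bibitem[Go]{Go} D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group $GL(n,\R)$}, Cambridge University Press, 2006.
\bibitem[Ha]{Ha} A. Han, \emph{Subconvexity for $GL(3)\times GL(2)$ $L$-functions in the $GL(2)$ spectral aspect}, arXiv:2612.09870.
\bibitem[HB]{HB} D. R. Heath-Brown, \emph{A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. 481 (1996).
\bibitem[Hu]{Hu} B. Huang, \emph{Uniform bounds for $GL(3)\times GL(2)$ $L$-functions}, arXiv:2104.13025.
\bibitem[Iw]{Iw} H. Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. 56 (1990).
\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981).
\bibitem[KMP]{KMP} S. Kumar, K. Mallesham and S. Panigrahy, \emph{Second moment of $GL(3)\times GL(2)$ $L$-functions}, arXiv:2602.22127.
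\bibitem[LLSS]{LLSS} J.-S. Li, D. Liu, F. Su and B. Sun, \emph{Rankin-Selberg convolutions for $GL(n)\times GL(n)$ and $GL(n)\times GL(n-1)$ for principal series representations}, Sci. China Math. 66 (2023); arXiv:2109.05272.
\bibitem[Li]{Li} X. Li, \emph{Bounds for $GL(3)\times GL(2)$ $L$-functions and $GL(3)$ $L$-functions}, Ann. of Math. 173 (2011).
\bibitem[LY]{LY} X. Li and M. P. Young, \emph{The $L^2$ restriction norm of a $GL_3$ Maass form}, Compos. Math. 148 (2012).
\bibitem[LNQ]{LNQ} Y. Lin, R. Nunes and Z. Qi, \emph{Strong subconvexity for self-dual $GL(3)$ $L$-functions}, arXiv:2112.14396.
\bibitem[Mu]{Mu} R. Munshi, \emph{Subconvexity for $GL(3)\times GL(2)$ $L$-functions in $t$-aspect}, arXiv:1810.00539.
\bibitem[NV]{NV} P. D. Nelson and A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. 226 (2021).
\bibitem[Qi]{Qi} Z. Qi, \emph{The second moment of $GL_3\times GL_2$ $L$-functions at special points}, arXiv:2510.11191.
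\bibitem[Y1]{Y1} M. P. Young, \emph{The second moment of $GL(3)\times GL(2)$ $L$-functions, integrated}, arXiv:0903.1575.
\bibitem[Y2]{Y2} M. P. Young, \emph{The second moment of $GL(3)\times GL(2)$ $L$-functions at special points}, arXiv:0903.1579.
\end{thebibliography}
\end{document}
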